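\documentclass[12pt]{article}
\usepackage{amsfonts,amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\HOMP}[1]{p\textsc{-Hom}(#1)}
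\newcommand{\core}{\mathsf{core}}
\newcommand{\gr}{\mathsf{graph}}
\newcommand{\qfred}{\le_{\mathit{qfap}}}
\newcommand{\qfeq}{\equiv_{\mathit{qfap}}}

\begin{document}

\title{\bf Two Hierarchies without Grids:\\
A Short Proof of the Classification of\\
Graph Deconstructions and Conjunctive Queries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and M\"uller proved that graph deconstructions arrange the classes of
graphs in a hierarchy of order type $\omega+3$, and that this hierarchy
determines the complexity of bounded-arity conjunctive query evaluation up to
parameterized quantifier-free reductions. Their proof uses the excluded grid
and excluded tree theorems, a theory of stack depth, and a chain of reductions.
We give a short proof of the full result that assumes only the theorems of
Menger and Ramsey. The lower levels of the hierarchy come from a rank on trees.
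The upper levels come from one induction, which takes the place of both excluded
minor theorems. The complexity classification then follows from one reduction,
applied once in each direction.
\end{abstract}

\section{Introduction}

Evaluating a boolean \emph{conjunctive query} on a database amounts to deciding
whether one relational structure has a homomorphism to another~\cite{CM77}.
A class of queries thus corresponds to a class $\cA$ of structures and gives
rise to the problem $\HOMP{\cA}$: given $\bA\in\cA$, which serves as the
parameter, and a structure $\bD$, decide whether $\bA$ maps homomorphically
to~$\bD$. This article is concerned with the way in which the complexity of this
problem depends on $\cA$, when $\cA$ has bounded arity.

\subsubsection*{Known classifications.}
Grohe~\cite{Grohe} determined which of these problems are fixed-parameter
tractable, and Chen and M\"uller~\cite{fine} classified the tractable ones up to
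parameterized logarithmic space reductions. In~\cite{CM}, Chen and M\"uller
refined both results. They defined a preorder $\preceq$ on graph classes by means
of \emph{graph deconstructions}, and proved a theorem with two parts. First,
\begin{equation}\label{eq:hierarchy}\tag{$*$}
\cT_0\prec\cF_0\prec\cT_1\prec\cF_1\prec\cdots\prec\cP\prec\cT\prec\cL,
\end{equation}
and every graph class is equivalent to one of the classes listed. Here $\cT_d$
and $\cF_d$ are the trees and the forests of height at most $d$, while $\cP$,
$\cT$ and $\cL$ are all paths, all trees and all graphs. Second, the level
occupied by the graphs of the cores of $\cA$ determines $\HOMP{\cA}$ up to
reductions that are quantifier-free after a pre-computation. A hierarchy of the
same order type had been found by Blumensath and Courcelle~\cite{BC} for monadic
second-order transductions.

\subsubsection*{Known proofs.}
The upper levels of \eqref{eq:hierarchy} are obtained in~\cite{CM} from the
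excluded tree and excluded grid theorems of Robertson and
Seymour~\cite{RS1,RS5}. The former has short proofs~\cite{CDF,Seymour}. The latter
remains substantial in its simplified versions~\cite{DGJT,LS}. One could replace
it by the theorem of Reed and Wood on grid-like minors~\cite{RW}, whose proof
uses the duality between treewidth and brambles, the extremal function for clique
minors, and the local lemma.

None of these substitutions affects the rest of the argument. The lower levels
are treated in~\cite{CM} through stack depth, a double induction on ``nice''
deconstructions, and a further analysis of forests. The classification is reached
by composing separate reductions for deconstructions, cores, Gaifman graphs and
incidence graphs.

\subsection{Contributions}

We prove both parts of the theorem in full (Theorems~\ref{thm:hierarchy}
and~\ref{thm:classification}), without assuming any result of~\cite{CM} or of
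graph minor theory. Each of the three stages is simplified.

\subsubsection*{The lower levels.}
We rank the vertices of a tree from the leaves upward and contract the edges
whose ends have equal rank. This gives a deconstruction and a matching minor at
the same time (Lemma~\ref{lem:rank}). Forests are handled by adding a root. The
rank is a threshold version of the Strahler number; it is related to the property
$P(d,k)$ of~\cite{CM} and to the vertex rankings of~\cite{GM}. Contracting the
regions on which a monotone score is constant is a device also used
in~\cite{rough}. The passage from graphs to depth-first search forests is as
in~\cite{BC,CM}.

\subsubsection*{The upper levels.}
Both upper dichotomies follow from one induction on a graph with a distinguished
binary tree (Lemma~\ref{lem:sweep}). Two of its three cases are an inductive form
of the pebbling algorithm of Cattell, Dinneen and Fellows~\cite{CDF}, which stops
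when the binary tree is complete. The point is that one can go on from there: the
complete tree yields either a deconstruction of a large clique, or a small
separator along which the induction continues. The treatment of the separator
follows an idea of Diestel, Gorbunov, Jensen and Thomassen~\cite{DGJT}; see
also~\cite{LS}. The clique comes from the alternative between crossing and
disjoint paths used by Reed and Wood~\cite{RW}. Since \eqref{eq:hierarchy} does
not need their polynomial bound, one application of Ramsey's theorem suffices.
Neither grids nor brambles appear.

\subsubsection*{The complexity classification.}
We reduce directly from one core to another (Lemma~\ref{lem:reduction}). The
construction is that of Grohe~\cite{Grohe} with a deconstruction in place of a
grid minor, and it merges the partial homomorphism and product constructions
of~\cite{CM}. It serves for both directions of the classification, so
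interpretations never have to be composed.

\section{Preliminaries}

We write $[n]=\{1,\ldots,n\}$. All classes of graphs and of structures are
understood to be non-empty.

\subsection{Structures}

Structures are finite and relational, and $A$ denotes the non-empty universe
of~$\bA$. Let $\bA$ and $\bD$ have the same vocabulary. A map $f$ from a subset of
$A$ to $D$ is a \emph{partial homomorphism} if, for each symbol $R$, it sends the
tuples of $R^{\bA}$ that lie within its domain into $R^{\bD}$. It is a
\emph{homomorphism} if its domain is $A$; we write $\bA\to\bD$ if one exists.

A \emph{core} is a structure whose endomorphisms are all injective. These are then
automorphisms, because the inverse of a finite permutation is one of its powers.
Every $\bA$ has a substructure $\core(\bA)$, unique up to isomorphism, that is a
core and satisfies $\bA\to\core(\bA)$. The structure $\bA^*$ is $\bA$ together
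with a new unary relation $\{a\}$ for each $a\in A$; it is a core. In the graph
$\gr(\bA)$ on $A$, distinct elements are adjacent if they occur together in a
tuple of a relation of~$\bA$. These operations are applied to classes member by
member.

\subsection{Graphs}

Graphs are simple and undirected, and $\bK_n$ is the complete graph on~$[n]$.
Connected sets of vertices are non-empty by convention. Two sets \emph{touch} if
they intersect or are joined by an edge. A graph $\bM$ is a \emph{minor} of $\bG$
if the vertices of $\bM$ can be assigned disjoint connected \emph{branch sets} in
$\bG$ so that adjacent vertices receive touching sets.

In a rooted tree, the \emph{depth} of a vertex is its distance from the root, and
the \emph{height} is the largest depth. Each vertex counts as its own ancestor and
descendant. A forest has height at most $d$ if each component can be rooted so as
to have height at most~$d$. Depth-first search gives every graph $\bG$ a rooted
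spanning forest such that each edge of $\bG$ joins a vertex to one of its
ancestors.

Let $\bT_{d,k}$ be the complete $k$-ary rooted tree of height $d$, and let
$\bF_{d,k}$ consist of $k$ disjoint copies of it. Each member of $\cT_d$ is a
subgraph of $\bT_{d,k}$, and each member of $\cF_d$ a subgraph of $\bF_{d,k}$, for
all large~$k$. Contracting blocks of $j$ levels turns $\bT_{dj,2}$ into
$\bT_{d,2^j}$, so each tree is a minor of some~$\bT_{h,2}$.

An \emph{$X$--$Y$ path} is a path that meets $X$ exactly in its first vertex and
$Y$ exactly in its last. We use two textbook theorems (see~\cite{Diestel}).

\begin{theorem}\label{thm:textbook}
The following hold.
\begin{enumerate}\itemsep=0pt
\item (Menger) For disjoint vertex sets $X,Y$ of a graph, there are pairwise
disjoint $X$--$Y$ paths and a set $Z$, consisting of one vertex from each of them,
that meets every $X$--$Y$ path.
\item (Ramsey) For all $c,s$ there is an $m$ such that, whenever the $2$-element
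subsets of $[m]$ are coloured with $c$ colours, some set of $s$ elements has all
its $2$-element subsets of one colour.
\end{enumerate}
\end{theorem}

\section{Graph deconstructions}

After the definitions (Section~\ref{sec:basic}), we treat classes that exclude a
path (Section~\ref{sec:rank}) and then the upper levels (Section~\ref{sec:sweep}).
The hierarchy is assembled in Section~\ref{sec:hierarchy}.

\subsection{Definitions and basic properties}\label{sec:basic}

\begin{definition}[\cite{CM}]
Let $\bG$ and $\bH$ be graphs, let $(B_h)_{h\in H}$ be a family of subsets of $G$,
called \emph{bags}, and put $\mu(g)=\{h\mid g\in B_h\}$. The family is an
\emph{$\bH$-deconstruction of $\bG$} if
\begin{enumerate}\itemsep=0pt
\item[--] $\mu(g)$ is connected in $\bH$ for each $g\in G$, and
\item[--] $\mu(g)$ and $\mu(g')$ touch whenever $g$ and $g'$ are adjacent.
\end{enumerate}
Its \emph{load} is the largest size of a bag. An \emph{$\cH$-deconstruction} is an
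$\bH$-deconstruction for some $\bH\in\cH$. We write $\cG\preceq\cH$ if the graphs
in $\cG$ have $\cH$-deconstructions of bounded load. In that case we write
$\cG\equiv\cH$ if also $\cH\preceq\cG$, and $\cG\prec\cH$ otherwise.
\end{definition}

The measure used in~\cite{CM} is the \emph{width}, the maximum of
$|B_h\cup B_{h'}|$ over equal or adjacent $h,h'$. It lies between the load and
twice the load, so it defines the same relation~$\preceq$. We specify a
deconstruction either by its bags or by $\mu$, and we write $\mu(S)$ for
$\bigcup_{g\in S}\mu(g)$. Note that deconstructions restrict to subgraphs of
$\bG$, and that $\bG$ has an $\bH$-deconstruction of load $1$ exactly when it is a
minor of~$\bH$.

\begin{proposition}\label{prop:basic}
Let $\mu$ be an $\bH$-deconstruction of $\bG$ of load at most $v$, with
bags~$B_h$.
\begin{enumerate}\itemsep=0pt
\item The map $\mu$ takes touching sets to touching sets, and connected sets to
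connected sets.
\item If $\bH$ has a $\bJ$-deconstruction $\nu$ of load at most $w$, then $\bG$
has one of load at most~$vw$.
\item If $\bH$ is a forest, each clique of $\bG$ lies in $B_h\cup B_{h'}$ for some
equal or adjacent $h,h'$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is immediate from the definition. It implies that $g\mapsto\nu(\mu(g))$
is a deconstruction; each of its bags is a union of at most $w$ bags $B_h$, which
gives~(2). For (3), root $\bH$. Among the sets $\mu(g)$ with $g$ in the clique,
choose one whose top vertex $h$ is deepest. Any other of these sets that contains
a descendant of $h$ must contain~$h$. One that contains no descendant of $h$ can
touch the chosen set only by containing the parent of~$h$.
\end{proof}

Thus $\preceq$ is a preorder. We shall often use that, if $\cH\npreceq\cG$, then
some graph in $\cH$ is a minor of no graph in~$\cG$.

\subsection{Rank}\label{sec:rank}

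Fix $k\ge2$. We give each vertex of a rooted tree a \emph{rank}. Leaves have
rank~$0$. If the largest rank of a child of $v$ is $\rho$, then $v$ has rank
$\rho+1$ when at least $k$ children have rank $\rho$, and rank $\rho$ otherwise.
The rank of the tree is that of its root.

\begin{lemma}\label{lem:rank}
Let $\bT$ be a rooted tree of height at most $k$ and rank~$d$.
\begin{enumerate}\itemsep=0pt
\item $\bT_{d,k}$ is a minor of $\bT$, with the root of $\bT$ in the branch set of
the root.
\item $\bT$ has a $\cT_d$-deconstruction of load at most~$k^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We prove (1) by induction on $\bT$, the one-vertex case being trivial. If the root
has a child of rank $d$, take the minor in that child's subtree and add the root
to the branch set containing the child. Otherwise the root has $k$ children of
rank $d-1$; take the minors in their subtrees, and let the root be a branch set by
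itself.

For (2), contract all edges whose ends have equal rank, and let the bag of each
resulting vertex be the subtree contracted to it. Ranks now decrease strictly from
parent to child, so the new tree has height at most~$d$. Each vertex of $\bT$ has
at most $k-1$ children of its own rank, so a bag has at most
$\sum_{i=0}^k(k-1)^i\le k^k$ elements.
\end{proof}

\begin{corollary}\label{cor:lower}
Suppose that $\cP\npreceq\cG$. Then $\cG\preceq\cF_k$ for some $k$, and the
following hold for all $d\ge0$.
\begin{enumerate}\itemsep=0pt
\item If $\cT_{d+1}\npreceq\cG$, then $\cG\preceq\cF_d$.
\item If $\cF_d\npreceq\cG$, then $\cG\preceq\cT_d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Take $k\ge2$ so large that no graph in $\cG$ has a path with $k$ edges. Let
$\bG\in\cG$ have the depth-first search forest $\bF$, which has height less
than~$k$. Assigning to each vertex its set of ancestors gives an
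$\bF$-deconstruction of $\bG$ of load at most~$k$. Hence $\cG\preceq\cF_k$, and by
Proposition~\ref{prop:basic}(2) it suffices in (1) and (2) to deconstruct $\bF$
with bounded load.

For (1), take $k$ so large that, in addition, no graph in $\cG$ has the minor
$\bT_{d+1,k}$. By Lemma~\ref{lem:rank}(1), each component of $\bF$ has rank at
most~$d$. Apply Lemma~\ref{lem:rank}(2) to each of them.

For (2), take $k$ so large that, in addition, no graph in $\cG$ has the minor
$\bF_{d,k}$. Add a new root above the roots of~$\bF$. If the resulting tree had
rank greater than $d$, then discarding the root's branch set in
Lemma~\ref{lem:rank}(1) would show that $\bF_{d,k}$ is a minor of~$\bF$. So its
rank is at most $d$, and Lemma~\ref{lem:rank}(2) applies.
\end{proof}

\subsection{Growing a binary tree}\label{sec:sweep}

We begin with a way of finding deconstructions of cliques.

\begin{lemma}\label{lem:linked}
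For each $n\ge2$ there is an $m=m(n)$ with the following property. If a graph
$\bG$ has disjoint connected sets $X_1,\ldots,X_n$, with $m$ disjoint
$X_i$--$X_j$ paths for all $i<j$, then $\bK_n$ has a $\bG$-deconstruction of load
at most~$2$.
\end{lemma}

\begin{proof}
For each edge $e=ij$ of $\bK_n$, let $Q_e^1,\ldots,Q_e^m$ be the given paths.
Colour each pair $a<b$ in $[m]$ by the set of all $(e,f)$ such that $Q_e^a$
meets~$Q_f^b$. The number of colours is bounded in terms of~$n$. So for large $m$,
Ramsey's theorem lets us assume, after an order-preserving renumbering, that all
pairs in $[n^2]$ have the same colour.

If this colour contains some $(e,f)$, then $Q_e^i$ meets $Q_f^{n+j}$ for all
$i,j\in[n]$, and we put $\mu(i)=Q_e^i\cup Q_f^{n+i}$. If the colour is empty,
choose one path $Q_e$ for each $e$, using distinct superscripts from~$[n^2]$.
These paths are disjoint, and we put $\mu(i)=X_i\cup\bigcup_{j>i}Q_{ij}$. In
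either case the sets $\mu(i)$ are connected and pairwise intersecting, and no
vertex lies in three of them.
\end{proof}

\begin{lemma}\label{lem:sweep}
Let $\bG$ be a graph, let $h\ge0$, and let $n\ge2$.
\begin{enumerate}\itemsep=0pt
\item If $\bT_{h,2}$ is not a minor of $\bG$, then $\bG$ has a
$\cP$-deconstruction of load at most~$2^{h+2}$.
\item If $\bK_n$ has no $\bG$-deconstruction of load at most $2$, and $h=n+m(n)$,
then $\bG$ has a $\cT$-deconstruction of load at most~$2^{h+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{frame} is a subgraph $\bS$ of $\bG$ that is either empty or a rooted tree
of height at most $h$ with at most two children per vertex. Thus $|S|<2^{h+1}$.
We show that, for every frame $\bS$, the deconstruction can be chosen over a
rooted tree whose root bag contains $S$; in (1), the root is to be an end of the
path.

Both hypotheses pass to minors of $\bG$, by Proposition~\ref{prop:basic}(2). We
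use induction on $|G|+|G\setminus S|$. If $S=G$, one bag suffices, so assume
$S\ne G$. Call a vertex of $S$ \emph{live} if it has a neighbour outside~$S$. We
use the first of the following cases that applies.

\medskip
\emph{Case 1: some $v\in S$ with at most one child is not live.}
Contract $v$ into its child, or delete $v$ if it has none. This gives a minor of
$\bG$ that contains $\bG-v$ and has a frame on $S\setminus\{v\}$. Deconstruct it
by induction, and add a new root with bag $S$ above the old root. Since all
neighbours of $v$ lie in $S$, the result is a deconstruction of~$\bG$.

\medskip
\emph{Case 2: $\bS$ is not the complete binary tree of height $h$.}
If $\bS$ is empty, replace it by a single vertex. Otherwise some vertex of depth
less than $h$ has at most one child. This vertex is live, so it can be given a new
child from outside~$S$. Apply induction to the larger frame.

\medskip
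\emph{Case 3: $\bS$ is the complete binary tree of height $h$, and all its leaves
are live.}
This can happen only in~(2). Let $m=m(n)$. The subtrees of $\bS$ rooted at depth
$n$ are disjoint, there are $2^n\ge n$ of them, and each has $2^m\ge m$ leaves. By
Lemma~\ref{lem:linked}, two of them, with vertex sets $X$ and $Y$, are not joined
by $m$ disjoint paths.

Put $R=S\setminus(X\cup Y)$. Menger's theorem, applied in $\bG-R$, gives a set $Z$
with $|Z|<m$ that meets all $X$--$Y$ paths of $\bG-R$, together with disjoint such
paths $Q_z\ni z$ for $z\in Z$. Let $U$ consist of $R\cup Z$ and the components of
$\bG-(R\cup Z)$ that meet~$X$. Let $V$ consist of $R\cup Z$ and the other
components. Then
\[
X\subseteq U,\qquad Y\subseteq V,\qquad U\cup V=G,\qquad U\cap V=R\cup Z,
\]
and no edge joins $U\setminus V$ to $V\setminus U$.

We first deconstruct the induced subgraph $\bG[U]$. For $z\in Z\setminus S$, let
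$y_z\in Y$ be the last vertex of~$Q_z$. The part of $Q_z$ after $z$ avoids
$R\cup Z$, so it lies in $V\setminus U$, and it meets $S$ only in~$y_z$. For each
such $z$, contract the segment from $z$ to $y_z$ into~$y_z$. Then delete what
remains of $V\setminus S$. The resulting minor $\bG'$ has vertex set
$G\setminus(V\setminus S)$ and still has the frame~$\bS$. It contains a copy of
$\bG[U]$ in which $y_z$ stands for $z$ and the other vertices stand for
themselves.

As $|Z|<m$, some leaf in $Y$ lies in $V\setminus U$. This leaf is live, so it has
a neighbour in $V\setminus S$. Hence $\bG'$ is smaller than $\bG$, and induction
applies to $\bG'$ and~$\bS$. Restricting to the copy of $\bG[U]$, we obtain a
deconstruction of $\bG[U]$ whose root bag contains $(S\cup Z)\cap U$.

By symmetry, $\bG[V]$ has a deconstruction whose root bag contains
$(S\cup Z)\cap V$. Join the two roots to a new root with bag $S\cup Z$, which has
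fewer than $2^{h+1}+m\le2^{h+2}$ elements. Each edge of $\bG$ lies within $U$ or
within~$V$. A vertex of $S\cup Z$ is in the root bag of each side to which it
belongs, and any other vertex belongs to one side only. So this is a
deconstruction of~$\bG$.
\end{proof}

\begin{corollary}\label{cor:upper}
If $\cT\npreceq\cG$, then $\cG\preceq\cP$. If $\cL\npreceq\cG$, then
$\cG\preceq\cT$.
\end{corollary}

\begin{proof}
If $\cT\npreceq\cG$, some $\bT_{h,2}$ is a minor of no graph in~$\cG$. If
$\cL\npreceq\cG$, some $\bK_n$ has no $\cG$-deconstruction of load at most $2$,
because every graph is a subgraph of a complete graph. Apply
Lemma~\ref{lem:sweep}.
\end{proof}

\subsection{Hierarchy}\label{sec:hierarchy}

\begin{theorem}[Graph hierarchy theorem~\cite{CM}]\label{thm:hierarchy}
We have
\[
\cT_0\prec\cF_0\prec\cT_1\prec\cF_1\prec\cdots\prec\cP\prec\cT\prec\cL,
\]
and every class $\cG$ of graphs satisfies $\cG\equiv\cH$ for exactly one class
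$\cH$ in this list.
\end{theorem}

It remains to separate the levels. The arguments for this are known: those for (1)
and (2) below are from~\cite{CM}, and that for (3) is the usual three-branch
argument for the pathwidth of trees (see~\cite{EST}).

\begin{lemma}\label{lem:strict}
For all $d\ge0$ we have
$\cT_d\preceq\cF_d\preceq\cT_{d+1}\preceq\cP\preceq\cT\preceq\cL$, and
\[
(1)\ \cF_d\npreceq\cT_d,\qquad (2)\ \cT_{d+1}\npreceq\cF_d,\qquad
(3)\ \cT\npreceq\cP,\qquad (4)\ \cL\npreceq\cT.
\]
\end{lemma}

\begin{proof}
Adding a root shows $\cF_d\preceq\cT_{d+1}$. For $\cT_{d+1}\preceq\cP$, list the
vertices of a tree in depth-first order and take their sets of ancestors as bags.
The other positive relations are inclusions.

(1) The case $d=0$ holds because the graphs in $\cF_0$ have unbounded size. Let
$d>0$, and suppose that $\cF_d$ has $\cT_d$-deconstructions of load at most~$w$.
Deconstruct $w+1$ disjoint copies of any tree in~$\cT_d$. One copy misses the root
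bag. Its image is connected, and so lies in a subtree of height at most $d-1$.
Hence $\cF_{d-1}\preceq\cT_d\preceq\cT_{d-1}$, which is false by induction.

(2) The image of a tree lies in one component, so $\cT_{d+1}\preceq\cF_d$ would
give $\cF_d\preceq\cT_{d+1}\preceq\cT_d$.

(3) Suppose that $w$ is least such that all trees have $\cP$-deconstructions of
load at most $w$, and take a tree that needs load~$w$. Join three copies of it to
a new vertex, and deconstruct the new tree over a path with load at most~$w$. Each
copy has $w$ vertices in some bag, and so fills that bag. Remove from the tree the
copy that fills the middle one of these three bags. The rest is connected and
meets both outer bags, so it also meets the middle bag, a contradiction.

(4) By Proposition~\ref{prop:basic}(3), a $\cT$-deconstruction of $\bK_n$ has load
at least~$n/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hierarchy}]
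By Lemma~\ref{lem:strict} and transitivity, the list is strictly increasing. If
$\cL\preceq\cG$, then $\cG\equiv\cL$. Otherwise let $\cH^+$ be the first class in
the list with $\cH^+\npreceq\cG$. Clearly $\cH^+\ne\cT_0$. Also $\cH^+\ne\cP$,
since otherwise Corollary~\ref{cor:lower} and the choice of $\cH^+$ would give
$\cT_{k+1}\preceq\cG\preceq\cF_k$ for some~$k$. So $\cH^+$ has an immediate
predecessor $\cH$, and $\cH\preceq\cG$. If $\cH^+$ comes after $\cP$, then
$\cG\preceq\cH$ by Corollary~\ref{cor:upper}. If it comes before $\cP$, then
$\cP\npreceq\cG$, and $\cG\preceq\cH$ by Corollary~\ref{cor:lower}.
\end{proof}

\section{Complexity classification}

We recall the notion of reduction from~\cite{CM}, specialized to homomorphism
problems (Section~\ref{sec:qfap}), and then derive the classification
(Section~\ref{sec:hom}).

\subsection{Quantifier-free reductions}\label{sec:qfap}

A \emph{quantifier-free interpretation} $I$ of \emph{dimension} $w$ consists of
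quantifier-free formulas $\varphi_U$, $\varphi_=$ and, for each output symbol $R$,
a formula $\varphi_R$, all taking $w$-tuples of variables as arguments. On an input
structure, it outputs the set of tuples satisfying $\varphi_U$, with the relations
defined by the $\varphi_R$, modulo the congruence defined by~$\varphi_=$. If no
tuple satisfies $\varphi_U$, the output is $\emptyset$, which counts as a ``no''
instance. By $\langle\bX,\bD\rangle$ we denote the disjoint union of $\bX$ and
$\bD$, with new unary relations $P_1$ and $P_2$ marking the two parts.

\begin{definition}[\cite{CM}]
We write $\HOMP{\cA}\qfred\HOMP{\cA'}$ if an algorithm computes from each
$\bA\in\cA$ a structure $\bA'\in\cA'$, an auxiliary structure $\bX$, and a
quantifier-free interpretation $I$ whose dimension is independent of $\bA$, such
that for all $\bD$ with the vocabulary of $\bA$, the output
$I(\langle\bX,\bD\rangle)$ is defined and
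\[
\bA\to\bD\quad\Longleftrightarrow\quad\bA'\to I(\langle\bX,\bD\rangle).
\]
We write $\qfeq$ if there are such reductions in both directions.
\end{definition}

As in~\cite{CM}, the algorithm need not halt outside $\cA$ when $\cA$ is
undecidable. When $\cA$ is decidable, it is made total by using an unsatisfiable
$\varphi_U$ outside~$\cA$.

\subsection{Homomorphism problems}\label{sec:hom}

\begin{theorem}[Classification theorem~\cite{CM}]\label{thm:classification}
Let $\cA$ be a computably enumerable class of structures of bounded arity, and let
$\cH$ be the class in \eqref{eq:hierarchy} with $\cH\equiv\gr(\core(\cA))$. Then
\[
\HOMP{\cA}\qfeq\HOMP{\cH^*}.
\]
\end{theorem}

An \emph{$\bH$-deconstruction of a structure $\bA$} is an $\bH$-deconstruction of
$\gr(\bA)$ in which each tuple of a relation of $\bA$ lies within $B_h\cup B_{h'}$
for some equal or adjacent $h,h'$. The added condition is automatic if $\bA$ has
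arity at most~$2$. By Proposition~\ref{prop:basic}(3), it is also automatic if
$\bH$ is a forest.

\begin{lemma}\label{lem:reduction}
Let $\cA$ and $\cA'$ be classes of structures, with $\cA'$ computably enumerable,
and let $w\ge1$. Suppose that for each $\bA\in\cA$ there is an $\bA'\in\cA'$ such
that $\core(\bA)$ has a $\gr(\core(\bA'))$-deconstruction of load at most~$w$. Then
$\HOMP{\cA}\qfred\HOMP{\cA'}$.
\end{lemma}

\begin{proof}
Given $\bA$, enumerate $\cA'$ and find by exhaustive search a suitable $\bA'$, its
core $\bC$, and the deconstruction $(B_c)_{c\in C}$. A structure and its core have
homomorphisms to the same structures, so we may replace $\bA$ by its core and
$\bA'$ by~$\bC$.

Given $\bD$, let the elements of $\bD'$ be the pairs $(c,f)$ where $c\in C$ and
$f$ is a partial homomorphism from $\bA$ to $\bD$ with domain~$B_c$. For each
symbol $R$ of $\bC$, put $((c_1,f_1),\ldots,(c_r,f_r))$ into $R^{\bD'}$ if
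\[
(c_1,\ldots,c_r)\in R^{\bC}\quad\text{and}\quad
f_1\cup\cdots\cup f_r\text{ is a partial homomorphism from $\bA$ to $\bD$}.
\]

If $e$ is a homomorphism from $\bA$ to $\bD$, then $c\mapsto(c,e|_{B_c})$ is one
from $\bC$ to $\bD'$; in particular, $D'\ne\emptyset$. Conversely, take a
homomorphism from $\bC$ to~$\bD'$. Its first coordinate is an endomorphism of the
core $\bC$, hence an automorphism. Precomposing with the inverse of this
automorphism, we obtain a homomorphism of the form $c\mapsto(c,f_c)$. Adjacent
vertices of $\gr(\bC)$ occur in a common tuple, so $f_c\cup f_{c'}$ is a partial
homomorphism whenever $c,c'$ are equal or adjacent. For $a\in A$, the value
$f_c(a)$ is therefore constant on the connected set $\{c\mid a\in B_c\}$. Thus
$\bigcup_c f_c$ is a map from $A$ to~$D$. It is a homomorphism, because each tuple
of $\bA$ lies within the domain of one of these maps $f_c\cup f_{c'}$.

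It remains to define $\bD'$ without quantifiers. Let $\bX$ have universe $C$ and a
fresh unary relation $N_c=\{c\}$ for each $c\in C$. Order each bag, and let a
tuple $(c,y_1,\ldots,y_w)\in C\times D^w$ encode the pair $(c,f)$ in which $f$
sends the $i$th element of $B_c$ to~$y_i$. For fixed $\bar c=(c_1,\ldots,c_r)$,
the statement that the union of the encoded maps is a partial homomorphism is a
conjunction $\psi_{\bar c}(\bar y_1,\ldots,\bar y_r)$ of atoms. It has an equality
for any two variables that stand for the same element of $A$, and a relational
atom for each tuple of $\bA$ within $B_{c_1}\cup\cdots\cup B_{c_r}$. The formulas
\begin{align*}
\varphi_U(x\bar y)&:=\textstyle\bigvee_{c\in C}
 \big(N_cx\wedge\bigwedge_{i\in[w]}P_2y_i\wedge\psi_c(\bar y)\big),\\
\varphi_=(x\bar y,x'\bar y')&:=\textstyle\bigvee_{c\in C}
 \big(N_cx\wedge N_cx'\wedge\bigwedge_{i\in[|B_c|]}y_i=y'_i\big),\\
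\varphi_R(x_1\bar y_1,\ldots,x_r\bar y_r)&:=\textstyle\bigvee_{\bar c\in R^{\bC}}
 \big(\bigwedge_{j\in[r]}N_{c_j}x_j\wedge
 \psi_{\bar c}(\bar y_1,\ldots,\bar y_r)\big)
\end{align*}
are computable from $\bA$, and they form an interpretation of dimension $w+1$ that
produces $\bD'$ from $\langle\bX,\bD\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
The class $\cH^*$ is decidable, consists of cores of arity at most $2$, and has
$\gr(\cH^*)=\cH$. Since $\cH\preceq\gr(\core(\cA))$, Lemma~\ref{lem:reduction}
gives $\HOMP{\cH^*}\qfred\HOMP{\cA}$.

The same lemma gives the converse, provided that the structures in $\core(\cA)$
have $\cH$-deconstructions of bounded load. If $\cH\ne\cL$, then $\cH$ consists of
forests, and this follows from $\gr(\core(\cA))\preceq\cH$. If $\cH=\cL$, take a
singleton bag for each element and, for each tuple, the bag of its entries, and
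index these bags by a complete graph. The load is bounded because the arity is.
\end{proof}

\begin{thebibliography}{99}\itemsep=0pt

\bibitem{BC} A.~Blumensath and B.~Courcelle.
On the monadic second-order transduction hierarchy.
\emph{Logical Methods in Computer Science} 6(2:2), 2010.

\bibitem{CDF} K.~Cattell, M.~J.~Dinneen and M.~R.~Fellows.
A simple linear-time algorithm for finding path-decompositions of small width.
\emph{Information Processing Letters} 57, 1996. arXiv:math/9410211.

\bibitem{CM77} A.~K.~Chandra and P.~M.~Merlin.
Optimal implementation of conjunctive queries in relational data bases.
In \emph{Proceedings of STOC}, 1977.

\bibitem{fine} H.~Chen and M.~M\"uller.
The fine classification of conjunctive queries and parameterized logarithmic space
complexity. arXiv:1306.5424, 2013.

\bibitem{CM} H.~Chen and M.~M\"uller.
One hierarchy spawns another: graph deconstructions and the complexity
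classification of conjunctive queries. arXiv:1307.1353, 2013.

\bibitem{rough} M.~Chudnovsky, J.~Codsi, A.~Divoux, P.~Seymour and L.~Yepremyan.
Rough structure. I. Exclusion among series-parallel graphs.
arXiv:2611.29161, 2026.

\bibitem{Diestel} R.~Diestel. \emph{Graph Theory}, 4th edition. Springer, 2010.

\bibitem{DGJT} R.~Diestel, K.~Yu.~Gorbunov, T.~R.~Jensen and C.~Thomassen.
Highly connected sets and the excluded grid theorem.
\emph{Journal of Combinatorial Theory, Series B} 75, 1999.

\bibitem{EST} J.~A.~Ellis, I.~H.~Sudborough and J.~S.~Turner.
The vertex separation and search number of a graph.
\emph{Information and Computation} 113, 1994.

\bibitem{GM} J.~Gajarsk\'y and R.~McCarty.
On classes of bounded tree rank, their interpretations, and efficient
sparsification. arXiv:2404.18904, 2024.

\bibitem{Grohe} M.~Grohe.
The complexity of homomorphism and constraint satisfaction problems seen from the
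other side. \emph{Journal of the ACM} 54(1), 2007.

\bibitem{LS} A.~Leaf and P.~Seymour.
Tree-width and planar minors.
\emph{Journal of Combinatorial Theory, Series B} 111, 2015.

\bibitem{RW} B.~A.~Reed and D.~R.~Wood.
Polynomial treewidth forces a large grid-like-minor.
\emph{European Journal of Combinatorics} 33, 2012. arXiv:0809.0724.

\bibitem{RS1} N.~Robertson and P.~D.~Seymour.
Graph minors. I. Excluding a forest.
\emph{Journal of Combinatorial Theory, Series B} 35, 1983.

\bibitem{RS5} N.~Robertson and P.~D.~Seymour.
Graph minors. V. Excluding a planar graph.
\emph{Journal of Combinatorial Theory, Series B} 41, 1986.

\bibitem{Seymour} P.~Seymour.
A shorter proof of the path-width theorem. Manuscript, 2023.

\end{thebibliography}

\end{document}
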